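# Porter–Thomas law and the structure of individual wavefunctions in dilute (1+2)-body random matrix ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kota–Sahu formulas for the number of principal components (NPC) and the localization length $l_H$ in the embedded ensemble EGOE(1+2) rest on two assumptions: Porter–Thomas fluctuations of the amplitudes, and Gaussian strength functions. We prove both for $m$ fermions in $N\to\infty$ orbitals, when the mean field consists of finitely many degenerate shells. For every $m\ge2$ and every nonzero interaction strength, all but a vanishing fraction of the individual eigenstates obey a locally rescaled Porter–Thomas law. This gives exact limits for NPC and $l_H$ at each $m$. We then show that these limits agree with the one-parameter Gaussian formulas up to $O(m^{-1/2}\ln^3m)$. For EGOE(2), $\mathrm{NPC}/d\to1/3$ at every particle number.

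## I. INTRODUCTION

A mean field together with a random two-body interaction, EGOE(1+2), is the standard model for chaotic states of nuclei, atoms and quantum dots. Expand an eigenstate in the $d=\binom Nm$ mean-field determinants, $\psi=\sum_kC_k|k\rangle$. Its spreading is measured by
$$
\mathrm{NPC}=\Big(\sum_kC_k^4\Big)^{-1},\qquad l_H=\frac1{c_0d}\exp\Big(-\sum_kC_k^2\ln C_k^2\Big),
$$
where $c_0=2e^{\gamma_{\rm Euler}-2}\approx0.48$. Kota and Sahu [1] obtained
$$
\frac{\mathrm{NPC}}d=\frac{\sqrt{1-\zeta^4}}3\,e^{-\zeta^2E^2/(1+\zeta^2)},\qquad
l_H=\sqrt{1-\zeta^2}\;e^{\zeta^2(1-E^2)/2}.\tag{1}
$$
Here $E$ is the standardized energy and $\zeta^2$ is the share of the spectral variance due to the mean field. They assume Gaussian strength functions, a separation of averages from fluctuations, and the Porter–Thomas law. The result concerns ensemble averages, and fluctuations of NPC and $l_H$ are left open.

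Related work refines the smooth envelope of the amplitudes. It treats fluctuating widths [2], the Breit–Wigner to Gaussian crossover [3], and conditional $q$-normal strength functions matched to low moments [4,5]. The local Porter–Thomas law remains an input there. That law is a theorem for Wigner and deformed Wigner matrices [6,7], which have independent entries. EGOE(1+2) has only $O(N^4)$ random parameters, so those results bear on it only for $m=2$. For the related SYK model, delocalization bounds have recently been proved, using a local law [8] and rotation invariance [8,9]. They do not determine the law of the amplitudes or the constant in NPC.

Here we prove the Porter–Thomas law for individual eigenstates, find the limits of NPC and $l_H$ at every $m$, and derive (1) with an error bound. To our knowledge none of these was available for $m>2$. We take $N\to\infty$ before $m\to\infty$, and the mean field has degenerate shells.

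Section II describes the ensemble and its dilute limit. Section III gives the results at fixed $m$, and Section IV the Gaussian limit. Section V concludes. Two lemmas are proved in the appendices.

## II. BASIC RESULTS FOR THE DILUTE LIMIT

The $N$ orbitals are divided into $L$ shells, with projections $\Pi_b$ and sizes $N_b$, where $N_b/N\to p_b>0$. Put $h=\sum_b\varepsilon_b\Pi_b$, with $\sum p_b\varepsilon_b=0$ and $\sum p_b\varepsilon_b^2=1$. For $0\le\zeta<1$ let
$$
H=\alpha\sum_{i=1}^mh_i+\lambda\sum_{i<j}V_{ij},\qquad \alpha=\frac\zeta{\sqrt m},\qquad \lambda^2\binom m2=1-\zeta^2 .\tag{2}
$$
On antisymmetric two-particle states $V$ is a GOE with off-diagonal variance $2/N^2$. As $N\to\infty$ the spectrum has mean 0 and variance 1, and $\zeta$ is the parameter of [1]. The case $\zeta=0$ is EGOE(2); there we drop $h$ and use one shell.

The spectrum is almost surely simple, because the discriminant is nonzero for generic diagonal $V$. Throughout, $(E,\psi)$ is an eigenpair chosen uniformly among the $d$ eigenpairs, with $\psi$ real. Probabilities and the expectation $\mathbb E$ refer to both $V$ and this choice. We write $\langle O\rangle=\langle\psi,O\psi\rangle$.

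We let $H$ act on all of $(\mathbb R^N)^{\otimes m}$, call the tensor factors *legs*, and write $\operatorname{tr}$ for the normalized trace. For $\mu=(u,v)$ put $x_\mu=|u\rangle\langle v|/\sqrt N$. With independent standard Gaussians $g_{\mu\nu}$, set
$$
Z=\sum_{\mu,\nu}g_{\mu\nu}\,x_\mu\otimes x_\nu,\qquad V_{ij}=\tfrac12\big(Z_{ij}+Z_{ij}^T+Z_{ji}+Z_{ji}^T\big).
$$
On antisymmetric tensors this gives (2). We have $\|Z\|\le3$ apart from a Gaussian tail, so limits of moments extend to continuous functions of $H$.

A letter $Z_{ij}$ occupies two *slots*, one on each of its legs. A *contraction* joins two slots by $\sum_\mu x_\mu^{\#}\cdots x_\mu^{\#}$, where each $\#$ allows a transpose. A Wick pairing of two letters produces two contractions.

**Lemma 1.** *Take a product of shell projections and fully contracted slots, times a permutation $\pi$ of the legs. Its normalized trace is $O(1)$. It is $O(1/N)$ unless $\pi$ is the identity, each contraction joins an $x$ to an $x^T$ on the same leg, and no two contractions on a leg cross.*

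*Proof.* With $n$ contractions and $F$ index loops, the trace is $O(N^{F-n-m})$. The contractions are the edges of a ribbon graph whose $v$ vertices are the cycles of $\pi$. If it has $c$ components, Euler's formula gives $F-n\le2c-v\le m$. Equality requires $c=v=m$ and every component to be a sphere. ∎

This is the binary correlation rule of Mon and French [10]. The same pairings survive if the $Z_{ij}$ are independent complex Gaussian matrices. Charlesworth and Collins [11, Theorem 4] show that independent unitarily invariant families on subsets of the legs converge to a graph product, in which two families commute when their subsets are disjoint.

Our matrices therefore converge in moments to the graph product $(\mathcal M,\tau)$ of one algebra $\mathbb C^L$ for each leg and one algebra of two free circular elements for each pair $e=\{i,j\}$. The matrix $V_e$ becomes a standard semicircular element $s_e$. We keep the same symbols for other polynomials and their limits. Since nontrivial permutations do not contribute, the law of $E$ tends to the distribution of $H$ in $\mathcal M$.

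Let $\mathcal M_A$ be generated by the legs and pairs inside a set $A$. Let $\mathcal N_e=\mathcal M_{e^c}$, with conditional expectation $\mathcal E_e$. Let $\mathcal P_e$ be generated by all legs and all pairs except $e$. We use three standard properties of graph products [12]:

1. $\mathcal M_A\cap\mathcal M_B=\mathcal M_{A\cap B}$.
2. For disjoint $A,B$, the two algebras generate their tensor product, with the product trace.
3. $s_e$ is tensor independent of $\mathcal N_e$ and free from $\mathcal P_e$ with amalgamation over $\mathcal N_e$.

The last property gives the usual integration by parts rule [13]. For a monomial $X$ in $s_e$ and elements of $\mathcal P_e$,
$$
\tau(s_eX)=\sum_{X=X's_eX''}\tau\big(\mathcal E_e(X')X''\big).\tag{3}
$$

For a configuration $a=(a_1,\dots,a_m)$ of shell labels, put $\Pi_a=\bigotimes_i\Pi_{a_i}$, $p_a=\prod_ip_{a_i}$ and $E_a=\alpha\sum_i\varepsilon_{a_i}$. With $G(z)=(z-H)^{-1}$ in $\mathcal M$, define the strength functions at resolution $\eta$, the state density, and their ratio:
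$$
F_a^\eta(E)=-\frac{\operatorname{Im}\tau\big(\Pi_aG(E+i\eta)\big)}{\pi p_a},\qquad
\rho^\eta=\sum_ap_aF_a^\eta,\qquad w_a=\frac{F^\eta_a}{\rho^\eta}.\tag{4}
$$
These functions are deterministic, and $0<w_a\le1/p_a$. We write $X\simeq Y$ if, for every $\delta>0$,
$$
\lim_{\eta\to0}\limsup_{N\to\infty}\mathbb P(|X-Y|>\delta)=0 .
$$

## III. EGOE(1+2) RESULTS FOR NPC AND $l_H$ AT FIXED PARTICLE NUMBER

Let $\operatorname{av}_a$ denote the average over determinants with the shell occupancies of $a$, and let $\gamma$ be a standard Gaussian variable.

**Theorem 1.** *Let $m\ge2$ and $0\le\zeta<1$. For every $a$ and every continuous $f$ of polynomial growth,*
$$
\operatorname{av}_a f(dC_k^2)\simeq\mathbb E_\gamma f\big(w_a(E)\gamma^2\big).\tag{5}
$$
*Consequently,*
$$
\frac{\mathrm{NPC}}d\simeq\frac13\Big[\sum_ap_aw_a(E)^2\Big]^{-1},\qquad
l_H\simeq\exp\Big[-\sum_ap_aw_a(E)\ln w_a(E)\Big].\tag{6}
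$$
*For EGOE(2), $\mathrm{NPC}/d\to1/3$ and $l_H\to1$ in probability.*

The left sides belong to one eigenstate of one member of the ensemble. No threshold on the interaction strength is needed.

The proof has three ingredients: (i) the weight of each configuration is determined by the energy; (ii) eigenstates have vanishing overlap with product states; (iii) the ensemble is invariant under rotations within shells. Invariance alone cannot suffice. A randomly rotated Slater determinant has fourth-moment ratio $\binom{m+2}2$ in place of 3.

### A. Weights of the configurations

**Lemma 2.** *The distribution of $H$ in $\mathcal M$ has a bounded density $\rho$. Fix a pair $e$. For almost every $E$ with $\rho(E)>0$, the formula*
$$
\omega_E(O)=\lim_{\eta\to0}\frac{\operatorname{Im}\tau(OG(E+i\eta))}{\operatorname{Im}\tau(G(E+i\eta))},\qquad O=O^*,
$$
*defines a normal state on $\mathcal P_e$. If $O$ is a Hermitian polynomial with no letter on the pair $e$, and $\phi$ is bounded and continuous, then*
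$$
\limsup_{N\to\infty}\mathbb E\,|\langle O\rangle-\phi(E)|^2\le m!\int|\omega_E(O)-\phi(E)|^2\rho(E)\,dE.\tag{7}
$$

The proof is in Appendix A. Taking $O=\Pi_a$ and $\phi=p_aw_a$ gives
$$
\langle\Pi_a\rangle\simeq p_aw_a(E).\tag{8}
$$
Continuous functions are dense in $L^2(\rho)$. So, for finitely many such polynomials, $(E,\langle O_1\rangle,\langle O_2\rangle,\dots)$ converges in law to $(E,\omega_E(O_1),\omega_E(O_2),\dots)$, where $E$ has density $\rho$. By linearity the $O_j$ need not be Hermitian.

### B. Overlap with product states

Split the legs into nonempty sets $A$ and $B$, and define
$$
\|T\|_\times=\sup|\langle\varphi_A\otimes\varphi_B,\,T\,\varphi'_A\otimes\varphi'_B\rangle|,
$$
the supremum being over real unit vectors. Call a sequence of random matrices $T$ *null* if $\mathbb E\operatorname{tr}T^TT\to0$. Then $\langle T\rangle\to0$ in probability, because $\mathbb E\langle T\rangle^2\le(N^m/d)\,\mathbb E\operatorname{tr}T^TT$.

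**Lemma 3.** *For a polynomial $f\ge0$ on $\mathbb R$ there are random matrices $X_N\ge0$ such that:*

*(a) $\mathbb E\|f(H)-X_N\|_\times\to0$.*

*(b) $X_N$ is a finite sum $\sum_j(P_j+P_j')\otimes(Q_j+Q_j')$. Here $P_j$ and $Q_j$ are fixed polynomials in the letters inside $A$ and inside $B$ respectively, and $P_j',Q_j'$ are null.*

*(c) In $\mathcal M$, $\sum_jP_jQ_j$ is the conditional expectation of $f(H)$ onto $\mathcal M_A\otimes\mathcal M_B$.*

The proof is in Appendix B. Let $c_A$ be the largest Schmidt coefficient of $\psi$ for this splitting.

**Lemma 4.** *$c_A\to0$ in probability.*

*Proof.* Cover the limiting spectrum by finitely many disjoint intervals $I$ of length $\delta$. Choose polynomials $f_I\ge0$ with $f_I\ge1$ on $I$, $f_I\le2$ on the limiting spectrum, and $\tau(f_I(H))=O(\delta)$. This is possible because $\rho$ is bounded.

Let $\varphi=\varphi_A\otimes\varphi_B$ be the leading Schmidt product of $\psi$, and let $\varrho_A,\varrho_B$ be the reduced density matrices. If $E\in I$, then $\langle\varphi,f_I(H)\varphi\rangle\ge c_A^2$. Also $c_A^4|\varphi\rangle\langle\varphi|\le\varrho_A\otimes\varrho_B$. Lemma 3 for $f_I$ gives, on the event $E\in I$,
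$$
c_A^6\le\operatorname{Tr}\big[(\varrho_A\otimes\varrho_B)X_N\big]+o(1)=\sum_j\langle P_j\rangle\langle Q_j\rangle+o(1),
$$
where the errors tend to zero in probability.

Apply Lemma 2 with a pair $e$ joining $A$ to $B$. Jointly with $E$, the last sum converges in law to $\tau(\theta_EX_I)$. Here $X_I=\sum_jP_jQ_j$, and $\theta_E\in L^1(\tau)$ is the tensor product of the densities of $\omega_E$ on $\mathcal M_A$ and on $\mathcal M_B$.

By (c), $0\le X_I\le2$ and $\tau(X_I)=O(\delta)$. Hence, for every $t>0$,
$$
\tau(\theta_EX_I)\le t\,O(\delta)+2\tau\big((\theta_E-t)_+\big).
$$
Let $\delta\to0$ and then $t\to\infty$. ∎

### C. Proof of Theorem 1

Let $U$ be an independent Haar element of $\prod_bO(N_b)$. Up to a sign, $(E,U^{\otimes m}\psi)$ has the law of $(E,\psi)$. The rotation changes neither $c_A$ nor $\langle\Pi_a\rangle$. By Lemma 4 and a subsequence argument, it is enough to rotate deterministic antisymmetric vectors with $\max_Ac_A\to0$ and $\langle\Pi_a\rangle\to p_aw$, and to prove (5) with this $w$. Equation (8) then identifies $w$.

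Take independent standard Gaussian vectors $\gamma_i$ in the shells $a_i$, and put $Q=\langle\psi,\gamma_1\otimes\dots\otimes\gamma_m\rangle$. Given $\gamma_2,\dots,\gamma_m$, this is a centered Gaussian with variance
$$
\langle\Pi_a\rangle+\sum_{\emptyset\ne A\subset\{2,\dots,m\}}\operatorname{Tr}\Big[\varrho_A'\bigotimes_{i\in A}(\gamma_i\gamma_i^T-1)\Big],
$$
where $\varrho'_A$ is the reduced matrix of $\Pi_a\psi$. Each term of the sum has second moment at most $2^{|A|}\operatorname{Tr}\varrho_A'^2\le2^{|A|}c_A^2$. Thus $Q$ tends to a Gaussian of variance $p_aw$. This is an elementary case of the contraction criterion of [14]. All moments of $Q$ are bounded, by Gaussian hypercontractivity.

A rotated amplitude is $C_k=\sqrt{m!}\,\langle\psi,o_1\otimes\dots\otimes o_m\rangle$, where the $o_i$ arise from the $\gamma_i$ by Gram–Schmidt orthonormalization. By antisymmetry, $Q$ equals $\langle\psi,o_1\otimes\dots\otimes o_m\rangle$ times a product of $\chi$ variables. These are independent of the $o_i$ and have $N_{a_i}-O(1)$ degrees of freedom. Hence $\sqrt d\,C_k$ has bounded moments and tends to a Gaussian of variance $w$.

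For two determinants with no common orbital, orthonormalize $2m$ independent Gaussian vectors. The matrix expressing the rescaled $o_i$ in terms of these vectors tends to the identity in probability. In the multilinear expansion, terms with a repeated vector vanish by antisymmetry, and the other forms $\langle\psi,\gamma_{j_1}\otimes\dots\otimes\gamma_{j_m}\rangle$ have variance at most 1. The two amplitudes are therefore asymptotically independent.

All but a fraction $O(1/N)$ of pairs of determinants have no common orbital. So $\operatorname{av}_af(dC_k^2)$ has the required limiting mean and vanishing variance, which proves (5). For (6), take $f(x)=x^2$ and $f(x)=x\ln x$, and use $\mathbb E\gamma^4=3$, $\mathbb E\gamma^2\ln\gamma^2=-\ln c_0$ and $\sum_ap_aw_a=1$. ∎

## IV. THE GAUSSIAN LIMIT

Equation (6) is nonlinear in the strength functions at vanishing resolution. Convergence of their moments does not exclude fine structure, so it does not imply (1). A local limit theorem is needed.

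In this section $m$ is large and $\delta_m=m^{-1/2}\ln^2m$. Constants depend only on $\zeta$ and the shell data unless stated otherwise.

**Theorem 2.** *Uniformly in $a$, $E\in\mathbb R$ and $0<\eta\le\delta_m$,*
$$
F_a^\eta(E)=\frac{e^{-(E-E_a)^2/2(1-\zeta^2)}}{\sqrt{2\pi(1-\zeta^2)}}+O(\delta_m).\tag{9}
$$

The proof replaces $H$ exactly by a dissipative operator. It draws on positive commutator methods [15], Voiculescu's dual operators [16], and the Cartier–Foata polynomial for partially commuting letters [17].

*Step 1: a representation.* Fix $a$. A letter is now $(e,b)$, where $e=\{i,j\}$ and $b=(b_i,b_j)$ is a pair of shell labels. Letters with disjoint pairs commute. Take words in these letters as an orthonormal basis, with empty word $\Omega$.

Let $h_i$ multiply a word by $\varepsilon_{b_i}$, where $b_i$ is read from the leftmost letter touching leg $i$. If there is no such letter, use $\varepsilon_{a_i}$. Put
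$$
\ell_e\mathsf w=\sum_b\sqrt{p_{b_i}p_{b_j}}\,(e,b)\mathsf w,\qquad s_e=\ell_e+\ell_e^*.
$$
A vacuum expectation is a sum over pairings of equal $e$'s that cross on no leg. Each inner region of a leg carries an independent label with law $p$, and the outer region carries $a_i$. By Lemma 1, $\langle\Omega,X\Omega\rangle=\tau(\Pi_aX)/p_a$ for polynomials $X$ in the $h_i$ and $s_e$.

The $\ell_e$ that share a leg are isometries with orthogonal ranges. If $H^{(e)}$ consists of the terms of $H$ not touching $e$, it follows that
$$
\lambda\Big\|\sum_e\ell_e\Big\|=O(m^{1/2}),\qquad\|H-H^{(e)}\|=O(m^{-1/2}).\tag{10}
$$
The second bound also holds in $\mathcal M$, where the $s_e$ sharing a leg are free.

Let $P_e$ project onto words not touching $e$. Let $r_e^*$ append $(e,(a_i,a_j))$ on the right and multiply by $(p_{a_i}p_{a_j})^{-1/2}$. Then $r_e$ commutes with every $h_k$ and $\ell_{e'}^*$. It fails to commute with $\ell_{e'}$ only when it removes the letter just prefixed, so $[r_e,\ell_{e'}]=\delta_{ee'}P_e$. Thus
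$$
[r_e,H]=\lambda P_e.\tag{11}
$$
If $e'$ meets $e$, then $r_{e'}P_e=0$. Otherwise $r_{e'}$ commutes with $P_e$ and $r_e$.

*Step 2: an intertwining identity.* Reserve the pair $e_0=\{m-1,m\}$, and let $J$ be the set of pairs among the other legs. Define
$$
\Gamma=\frac1{|J|}\sum_{e\in J}P_e,\qquad S=\sum_M(iy)^{|M|}\prod_{e\in M}r_e,\qquad y=\frac1{\lambda|J|}.
$$
Here $M$ runs over sets of disjoint pairs in $J$, including the empty set. The relations of Step 1 give $[S,s_e]=iySP_e$ for $e\in J$, and $S$ commutes with the other terms of $H$. Hence
$$
HS=S(H-i\Gamma),\qquad S\Omega=\Omega.\tag{12}
$$
With $\xi=S^*\Omega$ and $\tilde G=(z-H+i\Gamma)^{-1}$, we obtain, for $\operatorname{Im}z>0$,
$$
\langle\Omega,G(z)\Omega\rangle=\langle\xi,\tilde G\Omega\rangle.\tag{13}
$$
There are at most $|J|^n/n!$ sets $M$ of size $n$, and $y^2|J|=O(1)$. So the $n$-letter part of $\xi$ has squared norm at most $\kappa^n/n!$, for a constant $\kappa$. Also $P_{e_0}\xi=\xi$.

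Let $\hat n$ count the legs touched by a word. For large $m$ we have $\Gamma\ge1/5$ on the subspace $\hat n\le m/2$.

*Step 3: a bound up to the real axis.* We claim that
$$
|\langle\xi,\tilde G\beta\rangle|=O(\|\beta\|)\quad\text{if $\beta$ is supported on }\hat n\le m/2.\tag{14}
$$
Write $\beta=\Gamma^{1/2}\beta'$ with $\|\beta'\|\le\sqrt5\|\beta\|$, and put $\varphi=\tilde G\beta$. The imaginary part of $\langle\varphi,(z-H+i\Gamma)\varphi\rangle=\langle\varphi,\beta\rangle$ gives $\|\Gamma^{1/2}\varphi\|\le\|\beta'\|$. This handles the part of $\xi$ with at most $m/4$ letters.

The operator $D=2\|r_{e_0}\|+i(r_{e_0}^*-r_{e_0})$ is nonnegative, commutes with $\Gamma$, and satisfies $[D,H]=-2i\lambda P_{e_0}$. Therefore
$$
\lambda\|P_{e_0}\varphi\|^2\le\operatorname{Im}\langle\varphi,D(z-H+i\Gamma)\varphi\rangle\le\|D\|\,\|\beta'\|^2 .
$$
The remaining part of $\xi$ lies in the range of $P_{e_0}$. Its squared norm is at most $\sum_{n>m/4}\kappa^n/n!\le\lambda$. This proves (14).

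*Step 4: moving away from the axis.* Put $v=(z+i-H)^{-1}\Omega$ and $\Theta=(1-4\hat n/m)_+$. Then
$$
(z-H+i\Gamma)\Theta v=\Omega-\beta,\qquad\beta=[H,\Theta]v+i\Theta(1-\Gamma)v.
$$
The operator $\sum_e\ell_e$ raises $\hat n$ by 0, 1 or 2, and each of these three parts has norm at most $\|\sum_e\ell_e\|$. So (10) gives $\|[H,\Theta]\|=O(m^{-1/2})$.

Replacing $H$ by $H^{(e)}$ in $v$ produces a vector in the range of $P_e$. Hence (10) also gives $\|(1-\Gamma)v\|=O(m^{-1/2})$. Finally, $\beta$ is supported on $\hat n\le m/2$, and $\|(1-\Theta)\xi\|=O(1/m)$.

With $\Omega_t=e^{-itH}\Omega$, equations (13) and (14) now yield, uniformly for $\operatorname{Im}z>0$,
$$
\langle\Omega,G(z)\Omega\rangle=\langle\xi,v\rangle+O(m^{-1/2})
=-i\int_0^\infty e^{izt}e^{-t}\langle\xi,\Omega_t\rangle\,dt+O(m^{-1/2}).\tag{15}
$$

*Step 5: short times.* Let $\chi(t)=\langle\Omega,\Omega_t\rangle$. By (12), $\chi(t)=\langle\xi,e^{-it(H-i\Gamma)}\Omega\rangle$. By (10), $\|(1-\Gamma)\Omega_s\|=O(sm^{-1/2})$. Duhamel's formula gives
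$$
|\chi(t)-e^{-t}\langle\xi,\Omega_t\rangle|\le\|\xi\|\int_0^te^{-s}\|(1-\Gamma)\Omega_s\|\,ds=O(m^{-1/2}).
$$

Next, (3) and (10) give
$$
\langle\Omega,s_e\Omega_t\rangle=-\frac{i\lambda}{p_a}\int_0^t\tau\big(\mathcal E_e(e^{-isH})e^{-i(t-s)H}\Pi_a\big)ds
=-i\lambda\big[t\chi(t)+O(t^2m^{-1/2})\big].
$$
Summing over $e$, we get $\chi'=-[iE_a+(1-\zeta^2)t]\chi+O(t^2m^{-1/2})$. Its solution satisfies
$$
\chi(t)=e^{-iE_at-(1-\zeta^2)t^2/2}+O(tm^{-1/2}).
$$

Use these estimates in (15) for $t\le\ln m$. The range $t>\ln m$ contributes $O(1/m)$. Thus $\langle\Omega,G(z)\Omega\rangle$ is within $O(\delta_m)$ of the Stieltjes transform of the Gaussian in (9). Taking imaginary parts proves Theorem 2, since smoothing changes that Gaussian by $O(\eta)$. ∎

**Theorem 3.** *Fix $E_0>0$ and a sufficiently large $m$. As $N\to\infty$, the expected fraction of eigenstates that have $|E|\le E_0$ and violate either of*
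$$
\frac{\mathrm{NPC}}d=\frac{\sqrt{1-\zeta^4}}3e^{-\zeta^2E^2/(1+\zeta^2)}+O(\delta_m),\qquad
l_H=\sqrt{1-\zeta^2}\,e^{\zeta^2(1-E^2)/2}+O(\delta_m\ln m)
$$
*tends to zero. For each $q>1$ the same holds for*
$$
d^{q-1}\sum_k|C_k|^{2q}=\mathbb E|\gamma|^{2q}\,\frac{(1-\zeta^2)^{(1-q)/2}}{\sqrt{1+(q-1)\zeta^2}}\exp\frac{q(q-1)\zeta^2E^2}{2[1+(q-1)\zeta^2]}+O(\delta_m).
$$
*The constants may depend on $E_0$ and $q$.*

*Proof.* Under the weights $p_a$, $E_a$ is a sum of independent bounded variables with total variance $\zeta^2$. By the Berry–Esseen theorem, in averages of functions of bounded variation it may be replaced by a centered Gaussian $x$ of that variance, at a cost $O(m^{-1/2})$.

Theorem 2 then gives $\rho^\eta(E)=(2\pi)^{-1/2}e^{-E^2/2}+O(\delta_m)$. For $|E|\le E_0$ and $\eta\le\delta_m$ we therefore have $w_a=w(E_a)+O(\delta_m)$, where
$$
w(x)=(1-\zeta^2)^{-1/2}\exp\Big[\frac{E^2}2-\frac{(E-x)^2}{2(1-\zeta^2)}\Big].
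$$
Insert this in (5) and (6), and evaluate the Gaussian integrals of $w^q$ and $w\ln w$. The extra logarithm comes from the modulus of continuity of $w\ln w$. The errors are uniform in $\eta\le\delta_m$, so we may let $\eta\to0$. ∎

## V. CONCLUSIONS

For dilute EGOE(1+2) with degenerate shells, the Porter–Thomas law and the separation of averages from fluctuations follow from the definition of the ensemble. NPC and $l_H$ of a typical eigenstate are determined by its energy through (6), at every particle number and interaction strength. The Kota–Sahu forms are the large-$m$ limit of (6), with the errors given in Theorem 3.

The results allow a vanishing fraction of exceptional eigenstates, and they give no rate in $N$. They do not cover a fixed filling $m/N$, or the nondegenerate single-particle spectrum used in the ensemble calculations of [1]. The latter needs a substitute for the rotations in Section III C.

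## APPENDIX A: PROOF OF LEMMA 2

We use operator-valued subordination [18] and a Perron–Frobenius argument of the kind familiar from Dyson equations [19]. Deducing quantum ergodicity from a limiting resolvent is a known strategy for graphs [20].

Rescale so that $\lambda=1$, and take $e=\{1,2\}$. Write $H=K+s_e$, and let $\mathcal E_{\mathcal P}$ be the conditional expectation onto $\mathcal P_e$. For $z=E+i\eta$ put
$$
g=\mathcal E_eG,\qquad u=-\operatorname{Im}g=\eta\,\mathcal E_e(GG^*),\qquad v=u+\eta,\qquad R=(z-K-g)^{-1}.
$$
Rule (3) extends to resolvents by analytic continuation. Apply it to $(z-H)G=1$ and to $(z-H)GOG^*=OG^*$, with $O\in\mathcal P_e$. This gives
$$
\mathcal E_{\mathcal P}G=R,\qquad \mathcal E_{\mathcal P}(GOG^*)=R\,[O+\mathcal E_e(GOG^*)]\,R^*.\tag{A1}
$$
In particular, $\sigma:=-\operatorname{Im}R=RvR^*=R^*vR$ satisfies $\mathcal E_e\sigma=u$.

*1. Boundary values.* The Schwarz inequality for $\mathcal E_e$ gives $gvg^*\le v$ and $g^*vg\le v$. Thus $\|v^{\mp1/2}gv^{\pm1/2}\|\le1$, and the three lines theorem gives $\|g\|\le1$. Hence $\rho$ exists and is bounded. By Fatou's theorem, $g$ converges in $L^2(\tau)$ as $\eta\to0$, for almost every $E$. A subscript 0 will denote limits.

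The analytic function $\tau(\log(z-K-g))$ has positive imaginary part, so it has finite boundary values almost everywhere. Its real part is $\tau(\ln|z-K-g|)$, the logarithm of the Fuglede–Kadison determinant. Put $\Lambda=E-K-g_0$. Then $\tau(\ln(|\Lambda|^2+\epsilon))$ is bounded below uniformly in $\epsilon$, so $\Lambda$ is injective. Its inverse $R_0$ exists as an affiliated operator, and the resolvent identity gives $R\to R_0$ in measure.

Put $W=Rv^{1/2}$ and let $q_\epsilon=\mathbf 1(v<\epsilon)$. Since $\|v^{1/2}Rv^{1/2}\|\le1$,
$$
\|(1-q_\epsilon)W\|\le\epsilon^{-1/2},\qquad\|q_\epsilon W\|_2^2=\tau(q_\epsilon u)\le\epsilon .
$$
So $W$ is uniformly square integrable, and the same holds for $\eta^{1/2}R=W(\eta/v)^{1/2}$. Convergence in measure therefore improves to
$$
W\to W_0=R_0u_0^{1/2},\qquad\eta^{1/2}R\to0\qquad\text{in }L^2(\tau).\tag{A2}
$$
Consequently $\sigma\to\sigma_0=R_0u_0R_0^*=R_0^*u_0R_0$ in $L^1(\tau)$, with $\mathcal E_e\sigma_0=u_0$. This gives the normal state $\omega_E=\tau(\sigma_0\,\cdot)/\tau(\sigma_0)$, where $\tau(\sigma_0)=\pi\rho(E)$.

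*2. Irreducibility.* We claim that a nonzero $D\in\mathcal N_e$ with $0\le D\le u_0$ and $\mathcal E_e(R_0DR_0^*)=D$ is injective.

Let $q$ be its support. The equation gives $(1-q)R_0q=0$. Since $R_0$ is injective and the trace is finite, the range projection of $R_0q$ equals $q$. Therefore $(1-q)\Lambda q=0$.

For $e'=\{1,j\}$ with $j\ge3$, both $q$ and $\Lambda+s_{e'}$ lie in $\mathcal P_{e'}$. By (3),
$$
0=-\tau\big(s_{e'}(1-q)\Lambda q\big)=\tau\big(\mathcal E_{e'}(1-q)\,q\big)=\|q-\mathcal E_{e'}q\|_2^2 .
$$
Thus $q\in\bigcap_{j\ge2}\mathcal N_{\{1,j\}}=\mathbb C$, which proves the claim. In particular $u_0$ is injective when $\rho(E)>0$.

*3. Fixed points.* For such $E$, define a unital completely positive map $\Psi$ on $\mathcal N_e$ by
$$
u_0^{1/2}\Psi(y)u_0^{1/2}=\mathcal E_e(W_0yW_0^*).
$$
It preserves the faithful functional $\tau(u_0^2\,\cdot)$, because $\mathcal E_e(W_0^*u_0W_0)=u_0^2$.

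Suppose $0\le y\le1$ and $\Psi(y)=y$. The Schwarz inequality $\Psi(y^2)\ge y^2$ must then be an equality. So $y$ is in the multiplicative domain, and $\Psi$ fixes every continuous function of $y$. If $y$ were not scalar, $D=u_0^{1/2}(y-t)_+u_0^{1/2}$ would be nonzero and noninjective for a suitable $t$. This contradicts part 2, so $y$ is scalar.

*4. Two resolvents.* By an affine change we may take $0\le O\le1$. Then $\eta\,\mathcal E_e(GOG^*)=v^{1/2}y_\eta v^{1/2}$ with $0\le y_\eta\le1$. By (A1) and (A2),
$$
\eta\,\mathcal E_{\mathcal P}(GOG^*)=W_0y_\eta W_0^*+o(1)\quad\text{in }L^1(\tau).
$$
Applying $\mathcal E_e$ shows that every weak cluster point of $y_\eta$ is fixed by $\Psi$, and hence is scalar. Since $\eta\tau(GOG^*)=\tau(O\sigma)$, that scalar is $\omega_E(O)$. Thus
$$
\eta\,\tau(GOG^*O)\to\pi\rho(E)\,\omega_E(O)^2 .
$$
The modulus of the left side is at most $\tau(u)\le\min(1,\eta/\operatorname{dist}(E,\operatorname{spec}H)^2)$. So the limit is zero almost everywhere on $\{\rho=0\}$, and we may integrate over $E$ by dominated convergence.

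*5. Finite $N$.* Complete the antisymmetric eigenvectors to an eigenbasis of the full tensor space. In that basis,
$$
\frac1\pi\int\eta\operatorname{tr}(GOG^*O)\,dE=N^{-m}\sum_{j,k}\frac{4\eta^2|O_{jk}|^2}{(E_j-E_k)^2+4\eta^2}\ge N^{-m}\sum_jO_{jj}^2 .
$$
The left side equals $\int\eta e^{-2\eta|t|}\operatorname{tr}(e^{itH}Oe^{-itH}O)\,dt$, so its expectation converges to its value in $\mathcal M$.

Let $N\to\infty$ and then $\eta\to0$. By part 4, the limit superior of $N^{-m}\mathbb E\sum_j(O_{jj}-\phi(E_j))^2$ is at most
$$
\int\omega_E(O)^2\rho\,dE-2\tau(O\phi(H))+\tau(\phi(H)^2)=\int(\omega_E(O)-\phi)^2\rho\,dE .
$$
Keep only the antisymmetric eigenvectors and use $N^m/d\to m!$. This proves (7). ∎

## APPENDIX B: PROOF OF LEMMA 3

Form $H^\times$ from $H$ as follows. Replace $Z_{ij}$ by an independent copy $Z'_{ij}$ when $i\in A$, $j\in B$, and by another independent copy $Z''_{ij}$ when $i\in B$, $j\in A$. Set
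$$
X_N=\mathbb E_{Z',Z''}f(H^\times)\ge0 .
$$
By Wick's theorem a word is a sum of *diagrams*, in which some letters are paired and the rest are Wick ordered.

*Proof of (b) and (c).* A pairing of two $Z'$ letters, or of two $Z''$ letters, gives one contraction inside $A$ and one inside $B$. Thus $X_N$ is a finite sum of tensor products. Expand each factor in diagrams $T$.

If $T$ is not null, some term of $\mathbb E\operatorname{tr}T^TT$ meets the conditions of Lemma 1. The uncontracted slots of $T$ are joined to $T^T$ in that term. So the contractions of $T$ are noncrossing, join $x$ to $x^T$ on one leg, and enclose no uncontracted slot.

These contractions can be removed from the inside out, using $\sum_\mu x_\mu Dx_\mu^T=\sum_\mu x_\mu^TDx_\mu=\operatorname{tr}D$. What remains is a convergent scalar times a Wick-ordered word. By induction on its length, such a word is a fixed polynomial plus a null matrix. This proves (b).

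For a polynomial $Y$ in the letters inside $A$ and inside $B$, Lemma 1 gives $\mathbb E\operatorname{tr}(X_NY)=\mathbb E\operatorname{tr}(f(H^\times)Y)\to\tau(f(H)Y)$. This proves (c).

*Proof of (a).* Every diagram of $X_N$ is a diagram of $f(H)$. Each remaining diagram of $f(H)$ has a contraction or an unpaired letter joining $A$ to $B$. We show that $\mathbb E\|T\|_\times=O(N^{-1/4})$ for each such diagram $T$.

*1. Independent letters.* A Wick-ordered multilinear expression in $l$ copies of $Z$ equals $l^{l/2}$ times the conditional expectation of the same expression in independent $Z_1,\dots,Z_l$, given $\sum_kZ_k/\sqrt l=Z$. By Jensen's inequality we may give each unpaired letter its own Gaussian array, at the cost of a constant. We call such an object $\sum g_{\mu\nu}x_\mu^\#\cdots x_\nu^\#$ a *random link*.

The index identifications form closed loops and open wires. An open wire ends on external indices or on indices of Gaussian arrays. Inserting an orthogonal matrix on it leaves the law of $\|T\|_\times$ unchanged, since the matrix can be absorbed at an end.

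The matrix $h/\|h\|$ is an average of diagonal sign matrices. So all factors $h$ on open wires can be removed at constant cost. On loops they contribute only bounded factors.

*2. Contractions between $A$ and $B$.* Such a contraction has the form of a link with coefficients $\delta_{uu'}\delta_{vv'}$ in place of $g_{(u,v),(u',v')}$. We remove these contractions one at a time.

Suppose one delta, say $\delta_{vv'}$, lies on an open wire. Replace it by a Haar orthogonal matrix $U_{vv'}$. By polar decomposition, $U$ is a bounded multiple of a conditional expectation of $\gamma_{vv'}/\sqrt N$, where $(\gamma_{vv'})$ is a standard Gaussian matrix. In turn, $\delta_{uu'}\gamma_{vv'}/\sqrt N$ is the conditional expectation of a full standard Gaussian array, given $\gamma_{vv'}=N^{-1/2}\sum_ug_{(u,v),(u,v')}$. So the contraction may be replaced by a random link at constant cost.

Suppose instead that both deltas lie on loops. Delete the two slots. This removes a factor $1/N$ and lowers the number of loops by at most one, so the old diagram is at most 1 times the new one. If this was the only contraction between $A$ and $B$, both deltas lay on the same loop, because a loop crosses the splitting an even number of times. The factor is then at most $1/N$.

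If nothing joins $A$ to $B$ at the end, we have gained $1/N$. The remaining diagram has bounded expected norm, because each contraction is an expectation over two copies of a new matrix $Y=\sum_\mu g_\mu x_\mu$. It remains to treat diagrams in which $A$ and $B$ are joined by $l\ge1$ random links and by no contraction.

*3. Replicas.* Represent the internal contractions by new matrices $Y$, and use Jensen's inequality again. Then
$$
T=\sum_{\boldsymbol\mu}T^A_{\boldsymbol\mu}\otimes T^B_{\boldsymbol\mu},\qquad\boldsymbol\mu=(\mu_1,\dots,\mu_l).
$$
The $k$th joining link contributes $x_{\mu_k}^\#$ on $A$. On $B$ it contributes $Y^{(k)\#}_{\mu_k}$, where the $Y^{(k)}_\mu$ are independent copies of $Y$. Condition on the random matrices inside $A$ and divide out their norms, whose product has bounded expectation.

Take $n=\lceil\sqrt N\rceil$ copies of the legs $A$, as in symmetric extensions [21]. Let $t_{\boldsymbol\mu}$ be the sum of $T^A_{\boldsymbol\mu}$ acting on each copy, and put $\mathbf T=\sum_{\boldsymbol\mu} t_{\boldsymbol\mu}\otimes T^B_{\boldsymbol\mu}$. Test $\mathbf T$ on $\varphi_A^{\otimes n}$ for complex unit vectors $\varphi_A$. Since a norm is at most twice the numerical radius,
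$$
\|T\|_\times\le2\|\mathbf T\|/n.\tag{B1}
$$

For $I\subset\{1,\dots,l\}$ consider the block matrix $t^I=\sum_{\boldsymbol\mu}t_{\boldsymbol\mu}\otimes|\boldsymbol\mu_I\rangle\langle\boldsymbol\mu_{I^c}|$. Write it as $\sum_{j=1}^n\Phi_j$, one term for each copy. Since $\sum x_\mu^Tx_\mu=\sum x_\mu x_\mu^T=1$, each $\Phi_j$ is a product of operators of norm at most 1.

If $I\neq\emptyset$ and $i\ne j$, carry out in $\Phi_i^T\Phi_j$ the sum belonging to the leftmost slot in $I$. Operators on different copies commute, so this sum produces $\sum_\mu x_\mu^T\otimes x_\mu=N^{-1}\mathrm{Swap}$. The factors on either side still have norm at most 1. Hence $\|\Phi_i^T\Phi_j\|\le1/N$. For $I=\emptyset$ use $\Phi_i\Phi_j^T$ instead. In all cases,
$$
\|t^I\|^2\le n+n^2/N\le2n.\tag{B2}
$$

*4. Moments.* We adapt the comparison of Wick expansions in [22]. Average $\operatorname{Tr}(\mathbf T^T\mathbf T)^p$ over all matrices on $B$. Each pairing gives a nonnegative weight from $B$, times a trace of $2p$ factors $t_{\boldsymbol\mu}^\#$ with indices summed in pairs.

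Each family $Y^{(k)}$ occurs once per factor, so paired indices belong to different factors. In each factor, treat indices paired to the left as row indices and the others as column indices. The sum is then the trace of a product of $2p$ matrices $t^I$ or their transposes, tensored with identities. By (B2) its modulus is at most $N^{n|A|}(2n)^p$.

The weights sum to $\mathbb E\operatorname{Tr}(\tilde T^T\tilde T)^p$, where $\tilde T$ is the word $T^B_{\boldsymbol\mu}$ at one fixed $\boldsymbol\mu$. By the standard tail bound for Gaussian matrix norms, this is at most $N^{|B|}\kappa^p$ for $p\le N$, with $\kappa$ depending only on the diagram. Taking $p=N$ gives
$$
\mathbb E\|\mathbf T\|\le N^{nm/2N}\sqrt{2\kappa n}=O(\sqrt n).
$$
By (B1), $\mathbb E\|T\|_\times=O(N^{-1/4})$. ∎
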